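\documentclass{amsart}
\usepackage{amssymb}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newtheorem{corollary}{Corollary}
\theoremstyle{definition}
\newtheorem*{definition}{Definition}
\newcommand{\Z}{\mathbf Z}
\newcommand{\Q}{\mathbf Q}
\newcommand{\R}{\mathbf R}
\newcommand{\sZ}{\mathcal Z}
\newcommand{\sU}{\mathcal U}
\newcommand{\sF}{\mathcal F}
\newcommand{\gc}{\mathrm{gcd}}
\newcommand{\Int}{\operatorname{Int}}

\title{The Bestvina--Mess formula for all cohomology theories}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Dranishnikov showed that over a principal ideal domain the cohomological dimension of a $\sZ$-boundary $Z$ of a group is the top degree of its \v Cech cohomology. We remove the restriction on the coefficients: \emph{the formula}
$$\dim_EZ=\gc_E(Z)$$
\emph{holds for every abelian group $E$, and more generally for every spectrum $E$.} It follows from a sharp statement about individual degrees. If an open subset of $Z$ has nonzero compactly supported $E$-cohomology in degree $n$, then $\tilde E^q(Z)\ne0$ for some $q$ between $n$ and $n+\dim Z$. In place of a group action we need only coarse homogeneity and uniform contractibility.

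Consequently the whole Bockstein dimension type of the boundary is a quasi-isometry invariant. For groups that are simply connected at infinity, so is its extension dimension. A CAT(0) example shows that ring coefficients do not determine the dimension type.
\end{abstract}
\maketitle

\section{Introduction}

Let $X$ be a proper metric space. We write $B(x,r)$ for open balls and $N_r(A)$ for open $r$-neighborhoods. The space $X$ is \emph{uniformly contractible} if for some function $\rho(r)\ge r$ each ball $B(x,r)$ contracts in $B(x,\rho(r))$. It is \emph{coarsely homogeneous} (cf.\ \cite{Ma}) if there are a point $o\in X$ and a nondecreasing function $\theta$ with the following property. For each $x\in X$ there are functions $f,g:X\to X$, not necessarily continuous, such that for all $y,y'\in X$
\begin{equation}\label{hom}
\begin{gathered}
d(fy,fy'),\ d(gy,gy')\le\theta(d(y,y')),\\
d(gfy,y),\ d(fgy,y),\ d(fx,o)\le\theta(0).
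\end{gathered}
\end{equation}

\begin{definition}
A \emph{homogeneous $\sZ$-structure} is a pair $(\bar X,Z)$ of nonempty metrizable compacta, with a compatible proper metric $d$ on $X=\bar X\setminus Z$, such that:
\begin{enumerate}
\item[(Z1)] $\bar X$ is an absolute retract;
\item[(Z2)] $Z$ is a Z-set, i.e., some homotopy $\Phi_t$ of $\bar X$ has $\Phi_0=id$ and $\Phi_t(\bar X)\subset X$ for $t>0$;
\item[(Z3)] $X$ is uniformly contractible and coarsely homogeneous;
\item[(Z4)] if $x_i,y_i\in X$, $x_i\to z\in Z$ and $d(x_i,y_i)$ is bounded, then $y_i\to z$.
\end{enumerate}
\end{definition}

Axiom (Z4) says that $\bar X$ is Higson dominated. Axiom (Z3) follows from the others when the isometry group of $X$ acts cocompactly. So the definition covers the $\sZ$-structures on infinite groups in the sense of Bestvina \cite{Be} and Dranishnikov \cite{D1}, and in particular the boundaries of hyperbolic and CAT(0) groups. It also covers the noncompact model $\sZ$-geometries of Guilbault and Moran \cite{GM3}.

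For a spectrum $E$ let $E^*$ be the \v Cech extension of its cohomology theory to compact metrizable pairs. For a locally compact separable metrizable space $U$ put $E^*_c(U)=\tilde E^*(U^+)$, where $U^+$ is the one-point compactification. The \emph{cohomological dimension} and the \emph{global cohomological dimension} are
\begin{align*}
\dim_EZ&=\sup\{n\mid E^n_c(V)\ne0\text{ for some open }V\subset Z\},\\
\gc_E(Z)&=\sup\{n\mid \tilde E^n(Z)\ne0\},
\end{align*}
with values in $\Z\cup\{\pm\infty\}$. For ordinary cohomology with coefficients in $G$ we write $\dim_G$ and $\gc_G$. The unreduced version of $\gc_E(Z)$ lies between these two numbers.

The Bestvina--Mess formula is the equality
$$\dim_RZ=\gc_R(Z)$$
for a ring $R$. It was found for hyperbolic groups in \cite{BM} and extended to torsion free groups with a $\sZ$-structure in \cite{Be}. Geoghegan and Ontaneda \cite{GO} proved it for cocompact CAT(0) spaces and $R=\Z$. The main theorem of \cite{D1} gives it for all groups with a $\sZ$-structure and every PID $R$. Later Moran \cite{Mo} showed that $\dim Z<\infty$, Guilbault and Moran \cite{GM3} carried the PID formula over to model $\sZ$-geometries, and Margolis \cite{Ma} expressed it through coarse cohomological dimension.

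The dimension theory of compacta needs more than rings. The quasi-cyclic groups $\Z_{p^\infty}$ belong to the Bockstein basis, and they enter both the formula for the dimension of a product and the criteria for extending maps \cite{D2}. The proof in \cite{D1} rests on the fact that a trivial group $H^i_c(X;R)$ is uniformly trivial. For $\Z_{p^\infty}$ this fails even when $X$ is a cocompact CAT(0) cube complex (Proposition \ref{ex}).

Our aim is to prove the formula for all spectra and all homogeneous $\sZ$-structures. As in \cite{BM} and \cite{D1}, we move a class from $Z$ into $X$ by a coboundary monomorphism and kill it in a metric neighborhood of its support. There are two changes. We enlarge the coefficients along with the neighborhood, and we replace the chain homotopy by a Mayer--Vietoris filtration, which is available in every theory. Some homogeneity is necessary: the Euclidean half-plane satisfies all the other conditions, and its boundary is an arc.

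\section{Local and global cohomology of the boundary}

Throughout, $(\bar X,Z)$ is a homogeneous $\sZ$-structure. We will see that $\dim Z$ is finite.

\begin{theorem}\label{main}
Let $E$ be any spectrum.
\begin{enumerate}
\item[(a)] If $E^n_c(V)\ne0$ for some open $V\subset Z$, then $\tilde E^q(Z)\ne0$ for some $q$ with $n\le q\le n+\dim Z$.
\item[(b)] If $\tilde E^q(Z)\ne0$, then $E^q_c(V)\ne0$ for every nonempty open $V\subset Z$.
\end{enumerate}
Hence $\dim_EZ=\gc_E(Z)$. In particular, for every abelian group $G$,
$$\dim_GZ=\gc_G(Z).$$
\end{theorem}

The interval in (a) cannot be shortened at either end: take $V=Z=S^m$, integral cohomology, and $n=0$ or $n=m$. Part (b) is an adaptation of Bestvina's translation argument \cite{Be}.

We use the standard properties of $E^*_c$. It is contravariant for proper maps, invariant under proper homotopy, and covariant for open inclusions. For an open set $W\subset U$ there is a natural exact sequence
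$$\cdots\to E^n_c(W)\to E^n_c(U)\to E^n_c(U\setminus W)\xrightarrow{\delta}E^{n+1}_c(W)\to\cdots.$$
Directed unions of open sets go to direct limits, so topological sums go to direct sums. Also $E_c^{n+1}(U\times\R)=E^n_c(U)$, $E^*_c(U\times[0,\infty))=0$, and $E^n(Y,A)=E^n_c(Y\setminus A)$ for a compact pair. As $\bar X$ is contractible,
\begin{equation}\label{shift}
\tilde E^q(Z)\cong E^{q+1}_c(X).
\end{equation}
The space $X$ is contractible too, so we assume that $\Phi_1$ is the constant map to $o$.

Take $E$ to be a CW spectrum, and let $\sF$ be the directed set of its finite subspectra. We need two facts about $\sF$:
\begin{enumerate}
\item[(F1)] $E^n_c(U)=\varinjlim_{F\in\sF}F^n_c(U)$;
\item[(F2)] $F^n(P,Q)$ is finitely generated for $F\in\sF$ and a finite polyhedral pair $(P,Q)$.
\end{enumerate}
The first holds for finite polyhedra by compactness, and in general because direct limits commute. The second follows from the finite generation of the stable stems. For ordinary cohomology with coefficients in $G$ we let $\sF$ instead be the set of finitely generated subgroups of $G$. It has the same two properties.

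The first lemma is a form of the extension principle of \cite{GM2}. We include the proof because the uniformity of the constant matters.

\begin{lemma}\label{ext}
For all $k$ and $D$ there is $c$ with the following property. Let a metrizable space $T$ be covered by $k$ discrete families of closed sets. Let $f:T\to X$ be a function that takes each of these sets to a set of diameter $\le D$. If $T_0\subset T$ is closed and $f|_{T_0}$ is continuous, then $f|_{T_0}$ has a continuous extension $f':T\to X$ with $d(f,f')\le c$.
\end{lemma}

\begin{proof}
Suppose that $f'$ is defined on $T_0$ and on the first $j$ families, with $d(f,f')\le c_j$, where $c_0=0$. Let $C$ belong to the next family and let $t\in C$. The part of $f'$ already defined on $C$ has image in $B(ft,c_j+D+1)$. Hence it is null-homotopic in the ANR $B(ft,\rho(c_j+D+1))$. By Borsuk's homotopy extension theorem it extends to a map of $C$ into that ball. Put $c_{j+1}=\rho(c_j+D+1)+D$.
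\end{proof}

Gromov's \emph{macroscopic dimension} $\dim_{mc}X$ is the least $k$ such that $X$ has a locally finite, uniformly bounded open cover of multiplicity $\le k+1$. The argument for the bound on $\dim Z$ below is that of \cite{Mo} and \cite{GM1}.

\begin{proposition}\label{geom}
We have $\dim Z\le\dim_{mc}X<\infty$. After enlarging $\theta$, the functions $f,g$ in \eqref{hom} can be chosen continuous and proper, with homotopies $gf\simeq id$ and $fg\simeq id$ that move points by at most $\theta(0)$.
\end{proposition}

\begin{proof}
Let $\epsilon=2\theta(0)+\theta(1)+1$, and let $S\subset X$ be a maximal set with mutual distances $\ge\epsilon$. By \eqref{hom}, the function $f$ attached to $x$ embeds $S\cap B(x,r)$ as a $1$-separated subset of the compact ball of radius $\theta(r)+\theta(0)$ about $o$. So the cardinality of $S\cap B(x,r)$ is bounded independently of $x$. We can therefore color $S$ with finitely many colors so that points of one color are more than $3\epsilon$ apart. The open $\epsilon$-balls centered in $S$ cover $X$, and the closed ones of each color form a discrete family. Thus $\dim_{mc}X<\infty$.

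Let $\sU$ be a uniformly bounded open cover of $X$. By (Z4) the mesh of the cover $\Phi_t^{-1}(\sU)|_Z$ of $Z$ tends to zero with $t$. Its multiplicity is at most that of $\sU$. Hence $\dim Z\le\dim_{mc}X$.

Lemma \ref{ext} with $T=X$ and $T_0=\emptyset$ replaces $f$ and $g$ by continuous maps. They are proper by \eqref{hom}. Now apply the lemma to $T=X\times[0,1]$, $T_0=X\times\{0,1\}$, and the function which sends $(y,t)$ to $y$ for $t<1$ and to $gfy$ for $t=1$. Do the same for $fg$. None of the constants depends on $x$.
\end{proof}

We fix such maps and put $r^*=r+2\theta(0)+\theta(r+\theta(0))$. Then
\begin{equation}\label{star}
g^{-1}(B(x,r))\subset B(o,r^*),\qquad f^{-1}(B(o,r))\subset B(x,r^*).
\end{equation}
The next lemma is our substitute for uniform triviality \cite[Proposition 2]{D1}.

\begin{lemma}\label{ball}
Let $E^q_c(X)=0$. For all $F\in\sF$ and $r>0$ there are $F'\supset F$ in $\sF$ and $r'\ge r$ such that
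$$F^q_c(B(x,r))\to (F')^q_c(B(x,r'))$$
is zero for every $x\in X$.
\end{lemma}

\begin{proof}
Let $a=r^*$. The set $C=\bar X\setminus B(o,a)$ is a neighborhood of $C'=\bar X\setminus B(o,a+1)$. Since $\bar X$ is a compact ANR, there are a finite polyhedron $P$, maps $u:\bar X\to P$ and $v:P\to\bar X$, and a homotopy from the identity to $vu$ so small that it keeps $C'$ inside $\Int C$. Choose a subpolyhedron $Q$ with $u(C')\subset Q\subset v^{-1}(C)$. The inclusion $(\bar X,C')\to(\bar X,C)$ factors up to homotopy through $(P,Q)$. By (F2) the image of $F^q_c(B(o,a))$ in $F^q_c(B(o,a+1))$ is finitely generated.

By (F1) the trivial group $E^q_c(X)$ is the direct limit of the groups $(F')^q_c(B(o,b))$ over $F'$ and $b$. So for some $F'\supset F$ and $b>a$ the middle arrow in
$$F^q_c(B(x,r))\xrightarrow{g^*}F^q_c(B(o,a))\to(F')^q_c(B(o,b))\xrightarrow{f^*}(F')^q_c(B(x,b^*))$$
is zero. The outer arrows are defined by \eqref{star}. Since $b^*\ge r+\theta(0)$, the homotopy $gf\simeq id$ keeps $X\setminus B(x,b^*)$ outside $B(x,r)$. Hence the composition is the homomorphism induced by the inclusions, and we take $r'=b^*$.
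\end{proof}

We now pass from balls to arbitrary open sets. The proof is a geometric form of the Mayer--Vietoris spectral sequence of a cover.

\begin{lemma}\label{mv}
Let $\sU$ be a uniformly bounded family of open subsets of $X$ of multiplicity $\le k$. Suppose that $E^q_c(X)=0$ for $n\le q<n+k$. Then for every $F\in\sF$ there are $F'\supset F$ in $\sF$ and $r>0$ such that
$$F^n_c(U)\to(F')^n_c(N_r(U))$$
is zero for every open set $U\subset\bigcup\sU$.
\end{lemma}

\begin{proof}
Let $D$ bound the diameters of the members of $\sU$. If $W$ has diameter $\le D$ and $x\in W$, then $B(x,r)\subset N_r(W)\subset B(x,r+D)$. So Lemma \ref{ball} gives $F=F_0\subset\dots\subset F_k$ in $\sF$ and $1=r_0\le\dots\le r_k$ such that for all such $W$
\begin{equation}\label{step}
(F_j)^q_c(N_{r_j}(W))\to(F_{j+1})^q_c(N_{r_{j+1}}(W))\ \text{ is zero for }n\le q<n+k.
\end{equation}
We show that $F'=F_k$ and $r=r_k$ work.

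Every class in $F^n_c(U)$ comes from a relatively compact open subset. So we may assume that $U=U_1\cup\dots\cup U_l$, where the $U_i$ are the intersections of $U$ with distinct members of $\sU$. For nonempty $\sigma\subset\{1,\dots,l\}$ let $U_\sigma=\bigcap_{i\in\sigma}U_i$. This set is empty if $|\sigma|>k$. Let
$$R_\sigma=\{y\in\R^l\mid y_i=\max\nolimits_jy_j\text{ exactly for }i\in\sigma\}\cong\R^{l+1-|\sigma|}.$$
These sets partition $\R^l$, and $\bigcup_{\tau\subset\sigma}R_\tau$ is open. Therefore
$$T=\bigcup_\sigma U_\sigma\times R_\sigma\quad\text{and}\quad T^p_j=\bigcup_{|\sigma|\le p}N_{r_j}(U_\sigma)\times R_\sigma$$
are open subsets of $N_{r_k}(U)\times\R^l$. Note that $T\subset T^k_0$ and $T_j^0=\emptyset$.

We claim that $C=(U\times\R^l)\setminus T$ has $F^*_c(C)=0$. For $x\in U$ put $\sigma(x)=\{i\mid x\in U_i\}$. Filter $C$ by the open subsets $\{(x,y)\in C\mid|\sigma(x)|\ge p\}$. Each successive difference is a topological sum of spaces $\{x\mid\sigma(x)=\sigma\}\times L_\sigma$, where
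$$L_\sigma=\{y\mid\max\nolimits_{i\notin\sigma}y_i\ge\max\nolimits_{i\in\sigma}y_i\}.$$
If $\sigma=\{1,\dots,l\}$, then $L_\sigma$ is empty. Otherwise it is the product of $[0,\infty)$ with the set where the two maxima agree: add $t\ge0$ to the coordinates outside $\sigma$. The claim follows from the exact sequences. Thus the inclusion induces an isomorphism
$$F^{n+l}_c(T)\cong F^{n+l}_c(U\times\R^l)=F^n_c(U).$$

Let $\alpha\in F^{n+l}_c(T)$. We prove by induction that its image in $(F_j)^{n+l}_c(T^k_j)$ comes from a class $\alpha_j\in(F_j)^{n+l}_c(T_j^{k-j})$. This is clear for $j=0$. Suppose that $\alpha_j$ is given and $p=k-j\ge1$. The difference $T^p_j\setminus T^{p-1}_j$ is the topological sum of the spaces $N_{r_j}(U_\sigma)\times R_\sigma$ with $|\sigma|=p$. Hence
$$(F_j)^{n+l}_c(T^p_j\setminus T^{p-1}_j)=\bigoplus_{|\sigma|=p}(F_j)^{n+p-1}_c(N_{r_j}(U_\sigma)).$$
By \eqref{step} the image of $\alpha_j$ in $(F_{j+1})^{n+l}_c(T^p_{j+1})$ restricts to zero on $T^p_{j+1}\setminus T^{p-1}_{j+1}$. By exactness it comes from a class $\alpha_{j+1}$ on $T^{p-1}_{j+1}$.

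Since $T^0_k=\emptyset$, the class $\alpha$ dies in $(F_k)^{n+l}_c(T^k_k)$. So it dies in the group $(F_k)^{n+l}_c(N_{r_k}(U)\times\R^l)=(F_k)^n_c(N_{r_k}(U))$.
\end{proof}

The injectivity of the coboundary in the next proof goes back to \cite[Proposition 2.6]{BM} and \cite[Lemma 2]{D1}.

\begin{lemma}\label{bdry}
Let $\dim_{mc}X\le k$, and let $E^q_c(X)=0$ for $n<q\le n+k$. Then $E^n_c(V)=0$ for every open $V\subset Z$.
\end{lemma}

\begin{proof}
Let $\psi:X\to K$ be a projection to the nerve of a cover witnessing $\dim_{mc}X\le k$. Let $P$ be the preimage of the set of barycenters of the $k$-simplices. It is closed, and it is a topological sum of compact sets $P_i$. Take the open stars of the remaining vertices in the barycentric subdivision of $K$. Their preimages form a uniformly bounded family $\sU$ of multiplicity $\le k$ that covers $X\setminus P$.

Let $\alpha\in E^n_c(V)$. By (F1) it is the image of some $\beta\in F^n_c(V)$. Let $r$ be given by Lemma \ref{mv} for $\sU$, $F$ and the degree $n+1$. Put $A=Z\setminus V$ and
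\begin{equation}\label{cone}
Y=\Phi(A\times[0,1])\cup\{o\}.
\end{equation}
This is a compact set with $Y\cap Z=A$. Let $U=X\setminus Y$. The homotopy $\Phi$ deforms the inclusion of pairs $(Z,A)\to(\bar X,Y)$ to the constant map to $o\in Y$. So the restriction $E^n_c(U\cup V)\to E^n_c(V)$ is zero, and
$$\delta:E^n_c(V)\to E^{n+1}_c(U)$$
is injective.

Let $U'=\{x\in X\mid d(x,Y\cap X)>r\}$. Then $N_r(U')\subset U$, and by (Z4) the set $U'\cup V$ is open in $\bar X$. Let $\gamma\in F^{n+1}_c(U')$ be the coboundary of $\beta$ in $U'\cup V$. By naturality $\gamma$ maps to $\delta\alpha$. The restriction of $\gamma$ to $P_i\cap U'$ is the coboundary of $\beta$ in the closed subspace $(P_i\cap U')\cup V$. Since $P_i$ is compact, this subspace is the topological sum of $P_i\cap U'$ and $V$, and the coboundary is zero. Hence $\gamma$ restricts to zero on $P\cap U'$, so it comes from $F^{n+1}_c(U'\setminus P)$. By Lemma \ref{mv} its image $\delta\alpha$ is zero. Thus $\alpha=0$.
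\end{proof}

Lemma \ref{bdry} already gives $\dim_EZ=\gc_E(Z)$. For the sharp interval in Theorem \ref{main}(a) we have to lower $k$. We do this by the classical obstruction argument with metric control; compare \cite{D4} for universal covers.

\begin{lemma}\label{mc}
$\dim_{mc}X\le\max\{2,\dim Z+1\}$.
\end{lemma}

\begin{proof}
Assume that $k=\dim_{mc}X$ is larger. Then $k\ge3$, and $H^k_c(X;\Z)=0$ by \eqref{shift}. Let $K$ be the nerve of a cover by nonempty sets that realizes $k$. It is a locally finite complex. Let $\psi:X\to K$ be the projection defined by the distances to the complements of these sets.

For each vertex $v$ choose a point $s(v)$ in the corresponding set. Extend $s$ to a function on $K$ by sending each point to the image of a vertex of its carrier. The closed stars of the barycenters in the second barycentric subdivision form $k+1$ discrete families. So Lemma \ref{ext} allows us to make $s:K\to X$ continuous by a bounded change that fixes the values at the vertices. Then $s\psi$ is at bounded distance from the identity.

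We measure distances in $K$ by the pseudometric $d(sy,sy')$. The simplices are uniformly bounded, each bounded set meets finitely many of them, and $s$ and $\psi$ are proper. By simplicial approximation there is a cellular map $h:K\to K$ with $h(y)$ in the carrier of $\psi s(y)$. The map $h$ and the linear homotopy from $\psi s$ to $h$ move points a bounded distance. We record three facts, in which $r'$ depends only on $r$.

(i) \emph{Vertices at distance $\le r$ are joined by an edge path of diameter $\le r'$.} Indeed, join their $s$-images by a path in a ball of radius $\rho(r+1)$, apply $\psi$, and take the union of the carriers.

(ii) \emph{If $B\subset K^{(k-1)}$ is a subcomplex of diameter $\le r$, then $h|_B$ extends to a map of $B'=B\cup\mathrm{Cone}(B^{(k-2)})$ into $K^{(k-1)}$ with image of diameter $\le r'$.} By uniform contractibility $\psi s|_B$, and hence $h|_B$, is null-homotopic in a subcomplex of controlled diameter. Apply cellular approximation rel $B$ in that subcomplex.

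(iii) \emph{For an oriented $k$-simplex $\sigma$ with dual cochain $\sigma^*$ we have $h^\#\sigma^*=\delta c_\sigma$, where the integral cochain $c_\sigma$ is supported within a uniformly bounded distance of $\sigma$.} Let $x\in s(\sigma)$. By Lemma \ref{ball} with integer coefficients there is a constant $a$, independent of $\sigma$, such that $\psi^{-1}(\Int\sigma)\subset B(x,a)$ and $\psi^*\sigma^*$ dies in $H^k_c(B(x,a);\Z)$. Let $K_\sigma$ be the union of the closed simplices that miss $s^{-1}(B(x,a))$. The linear homotopy joins $\psi s$ and $h$ as proper maps of pairs $(K,K_\sigma)\to(K,K\setminus\Int\sigma)$. Hence $h^*\sigma^*=s^*\psi^*\sigma^*=0$ in $H^k(K,K_\sigma;\Z)$, which proves (iii).

Let $\tau$ be an oriented $(k-1)$-simplex. Only finitely many $\sigma$ have $c_\sigma(\tau)\ne0$, and they are all uniformly close to $\tau$. For each of them change $h$ inside $\tau$ by adding $-c_\sigma(\tau)$ times the sphere $\partial\sigma$, connected by a path as in (i). We obtain a cellular map $h':K^{(k-1)}\to K^{(k-1)}$ of bounded displacement with $h'_\#\tau=h_\#\tau-\sum_\sigma c_\sigma(\tau)\partial\sigma$. For every $k$-simplex $\kappa$,
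$$h'_\#\partial\kappa=\partial h_\#\kappa-\sum_\sigma\sigma^*(h_\#\kappa)\,\partial\sigma=0.$$
Thus $h'|_{\partial\kappa}$ is null-homologous in a subcomplex $B\subset K^{(k-1)}$ of uniformly bounded diameter. The complex $B'$ is $(k-2)$-connected and $k-1\ge2$. By the Hurewicz theorem $h'|_{\partial\kappa}$ is null-homotopic in $B'$. So by (ii) the map $hh'$ extends to a map $\phi:K\to K^{(k-1)}$ of bounded displacement. The preimages of the open vertex stars under $\phi\psi$ show that $\dim_{mc}X\le k-1$, a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
(a) Suppose that $\tilde E^q(Z)=0$ for $n\le q\le n+\dim Z$. If $\dim Z\ge1$, then by \eqref{shift} and Lemma \ref{mc} we can apply Lemma \ref{bdry} with $k=\dim Z+1$. It gives $E^n_c(V)=0$.

Let $\dim Z=0$. If $Z$ were a point, then $H^*_c(X;\Z)$ would vanish, and Lemma \ref{bdry} would give $H^0(Z;\Z)=0$. So $Z$ retracts onto a two-point set, and $\tilde E^n(Z)=0$ forces $E^n(pt)=0$. Since $V^+$ is an inverse limit of finite sets, $E^n_c(V)=0$.

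(b) We may assume that $A=Z\setminus V$ is nonempty. By \eqref{shift} there is a nonzero class $\gamma\in E^{q+1}_c(X)$, and it comes from some ball $B(o,a)$. The compact set $Y$ of \eqref{cone} misses $V$. So by (Z4) there is a point $x\in X$, close to a point of $V$, with $B(x,a^*)\cap Y=\emptyset$. The map $f$ attached to $x$ is a proper homotopy equivalence. Hence $f^*\gamma=\delta\alpha$ for a nonzero class $\alpha\in\tilde E^q(Z)$. By \eqref{star} the class $f^*\gamma$ comes from $B(x,a^*)$.

The map $(\mathrm{Cone}\,A,A)\to(\bar X,Z)$ defined by $\Phi$ misses this ball, so it pulls $\delta\alpha$ back to zero. Therefore $\alpha$ restricts to zero in $\tilde E^q(A)$. It then comes from $E^q(Z,A)=E^q_c(V)$, and this group is nonzero.
\end{proof}

\section{Dimension type and extension of maps}

\begin{corollary}\label{acyc}
If $E^*(pt)\ne0$, then $\tilde E^*(Z)\ne0$.
\end{corollary}

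\begin{proof}
Apply Theorem \ref{main}(a) with $V=Z$.
\end{proof}

For instance, the reduced mod $p$ K-theory of $Z$ never vanishes. This is more than the nonvanishing of mod $p$ cohomology, as the cofiber of the Adams self-map of a Moore space shows.

\begin{corollary}\label{qi}
Let $(\bar X_1,Z_1)$ and $(\bar X_2,Z_2)$ be homogeneous $\sZ$-structures with $X_1$ coarsely equivalent to $X_2$, for example $\sZ$-structures on quasi-isometric groups. Then $\dim_EZ_1=\dim_EZ_2$ for every $E$, and $\dim(Z_1\times Y)=\dim(Z_2\times Y)$ for every compactum $Y$.
\end{corollary}

\begin{proof}
As in Proposition \ref{geom} (see also \cite{GM2}), Lemma \ref{ext} turns a coarse equivalence into a proper homotopy equivalence. By \eqref{shift} we get $\tilde E^*(Z_1)\cong\tilde E^*(Z_2)$, and Theorem \ref{main} applies. The last assertion is trivial if $\dim Y=\infty$. Otherwise it follows from Bockstein's product theorem \cite{D2}: the dimension of a product of finite-dimensional compacta is determined by the dimensions of the factors over all abelian groups.
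\end{proof}

For groups with a finite classifying space the next statement is in \cite{D5}; see also \cite[Proposition 9]{DL}.

\begin{corollary}
There is a field $k$ with $\dim_kZ=\dim Z$. Hence $\dim Z^j=j\dim Z$ for all $j$.
\end{corollary}

\begin{proof}
Let $m=\dim Z$. By Alexandroff's theorem $m=\dim_\Z Z$, so $H=H^{m+1}_c(X;\Z)$ is the top nonzero group of $H^*_c(X;\Z)$. If $H\otimes\Q\ne0$, take $k=\Q$. Otherwise apply Lemma \ref{mv} to rational cohomology with $F=\Z$ and $U=X$. We get $F'=\frac1l\Z$, and so $lH=0$. Then $H\otimes\Z_p\ne0$ for some prime $p$, and we take $k=\Z_p$. The second claim follows from the K\"unneth formula.
\end{proof}

For a nonempty CW complex $M$ we write $Z\tau M$ if every map from a closed subset of $Z$ to $M$ extends over $Z$. The class of all such $M$ determines the \emph{extension dimension} of $Z$. We use the following theorem. \emph{If $Y$ is a finite-dimensional compactum and $M$ is connected and nilpotent, then $Y\tau M$ if and only if $\dim_{H_i(M)}Y\le i$ for all $i\ge1$.} It is due to Dranishnikov \cite{D3} for simply connected $M$. For the nilpotent case see \cite{CD} and \cite[\S4]{CDMV}.

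We call $X$ \emph{simply connected at infinity} if it has one end and every compact set $C$ lies in a compact set $C'$ such that all loops in $X\setminus C'$ contract in $X\setminus C$.

\begin{corollary}\label{tau}
\textup{(a)} If $M$ is connected and nilpotent, then $Z\tau M$ if and only if
\begin{equation}\label{van}
H^j(Z;H_i(M))=0\quad\text{for all }j>i\ge1.
\end{equation}
\textup{(b)} If $X$ is simply connected at infinity and $M$ is arbitrary, then $Z\tau M$ if and only if $M$ is simply connected and \eqref{van} holds. So for groups that are simply connected at infinity, the extension dimension of a $\sZ$-boundary is a quasi-isometry invariant.
\end{corollary}

\begin{proof}
Part (a) follows from Theorem \ref{main} and the quoted theorem. For (b) it remains to show that $Z\tau M$ forces $M$ to be simply connected. Since $X$ has one end, $Z$ is connected. By Corollary \ref{acyc} it is not a point. Hence $M$ is connected.

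Every map $Z\to M$ lifts to the universal cover $\tilde M$. Indeed, extend it to a neighborhood $\bar X\setminus C$ of $Z$. Take $C'$ as above, and let $W$ be the component of $\bar X\setminus C'$ that contains $Z$. Any loop in $W$ can be pushed by $\Phi$ into $X\setminus C'$, so it contracts in $\bar X\setminus C$. Thus the extended map lifts on $W$.

Suppose that $a:S^1\to M$ is an essential loop. Let $p$ be a prime dividing its order, or any prime if the order is infinite. By Corollary \ref{acyc} there is a nonzero class $u\in H^j(Z;\Z_p)$ with $j\ge1$. By continuity there is a minimal closed set $A$ on which $u$ is nonzero. Write $A$ as a union of two proper closed subsets $A_1$ and $A_2$. Then $u|_A$ is the Mayer--Vietoris coboundary of a nonzero class in $H^{j-1}(A_1\cap A_2;\Z_p)$.

Repeating this step, we find a closed set $A\subset Z$ and a nonzero class $u\in H^1(A;\Z_p)$ that is the coboundary of a locally constant function. Such a function lifts to $\Z$. Hence $u$ is induced from the generator of $H^1(S^1;\Z_p)$ by a map $w:A\to S^1$. The map $aw$ extends over $Z$, so it lifts to $\tilde M$. Therefore $w$ lifts to the covering $a^*\tilde M\to S^1$. Each component of this covering is a line or has degree divisible by $p$. This gives $u=0$, a contradiction.
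\end{proof}

Nilpotence cannot be dropped from (a): take $Z=S^2$ and an acyclic $M$ with $\pi_1(M)\ne1$. We have not been able to decide whether the relation $Z\tau M$ is still a quasi-isometry invariant when $M$ is not nilpotent and the group is not simply connected at infinity.

Finally we show that, even for ordinary cohomology and CAT(0) groups, Theorem \ref{main} computes dimensions which ring coefficients do not determine. The construction is a variation on the Coxeter group examples of \cite{BM} and \cite{DL}.

\begin{proposition}\label{ex}
For every prime $p$ there is a group $\Gamma$ acting geometrically on a $3$-dimensional CAT(0) cube complex $X$ whose boundary $Z$ satisfies
$$\dim_RZ=2\ \text{ for every nonzero ring $R$ with unit},\qquad\dim_{\Z_{p^\infty}}Z=1.$$
The group $H^3_c(X;\Z_{p^\infty})$ is zero, but for some $r$ the homomorphism
$$H^3_c(B(o,r);\Z_{p^\infty})\to H^3_c(B(o,r');\Z_{p^\infty})$$
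is nonzero for all $r'\ge r$.
\end{proposition}

Thus the dimensions over rings do not distinguish $Z$ from $\partial\Z^3=S^2$, while the dimension over $\Z_{p^\infty}$ does.

\begin{proof}
Take the disjoint union of the Moore space $S^1\cup_pe^2$ and the mapping cylinder of the $p$-fold covering of the circle. Let $L$ be a flag triangulation of it in which the two end circles $C_\pm$ of the cylinder are full subcomplexes of the same length. Fix an isomorphism $\varphi:C_+\to C_-$. Let $W_L$ be the right-angled Coxeter group of $L$, with Davis complex $\Sigma_L$, and put
$$\Gamma=\langle W_L,t\mid t^{-1}st=\varphi(s)\text{ for all vertices $s$ of }C_+\rangle.$$
By \cite[II.11.21]{BH} this group acts geometrically on a CAT(0) space $X$, which is a tree of copies of $\Sigma_L$ joined by copies of $\Sigma_{C_+}\times[0,1]$. It is a $3$-dimensional cube complex with vertex set $\Gamma$. Every vertex link is $\hat L=L\cup(t^+*C_+)\cup(t^-*C_-)$.

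Let $[\gamma,\sigma]$ be the oriented $3$-cube at $\gamma\in\Gamma$ given by an oriented triangle $\sigma$ of $\hat L$. These symbols generate $H=H^3_c(X;\Z)$, subject to the following relations:
\begin{enumerate}
\item[(R1)] for each $\gamma$, the relations that define $H^2(\hat L;\Z)$;
\item[(R2)] $[\gamma s,\sigma]=-[\gamma,\sigma]$ if $s\in L$ is a vertex of $\sigma$;
\item[(R3)] $[\gamma t,t^-*\varphi(e)]=-[\gamma,t^+*e]$ for each oriented edge $e$ of $C_+$.
\end{enumerate}
Here (R1) lists the coboundaries of the squares, while (R2) and (R3) identify the different names of one cube.

Let $Q$ be the abelian group on the symbols $[t^i,\sigma]$, $i\in\Z$, with the relations (R1) and (R3) only. Then $Q=H^2_c(T;\Z)$, where $T$ is obtained from $L\times\Z$ by joining each $C_+\times\{i\}$ to $C_-\times\{i+1\}$ by an annulus. So $T$ consists of a two-sided telescope of maps of degree $\pm p$ and countably many Moore spaces. Hence
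$$Q\cong\Z[1/p]\oplus\bigoplus_{i\in\Z}\Z_p.$$
The homomorphisms $j_\gamma:Q\to H$, $[t^i,\sigma]\mapsto[\gamma t^i,\sigma]$, have images that generate $H$. Define $\varepsilon:\Gamma\to\{\pm1\}$ and $\nu:\Gamma\to\Z$ by $\varepsilon(s)=-1$, $\varepsilon(t)=1$, $\nu(s)=0$, $\nu(t)=1$. The rule $[\gamma,\sigma]\mapsto\varepsilon(\gamma)[t^{\nu(\gamma)},\sigma]$ respects (R1)--(R3) and is a left inverse to $j_1$. Therefore $H^2(Z;G)=H\otimes G$ vanishes if and only if $Q\otimes G$ does.

For a nonzero ring $R$ with unit, either $R/pR\ne0$ or $R[1/p]=R$. So $Q\otimes R\ne0$. On the other hand $Q\otimes\Z_{p^\infty}=0$. By Theorem \ref{main}, $\dim_RZ=2$ and $\dim_{\Z_{p^\infty}}Z\le1$. Equality holds because a compactum of positive dimension has positive dimension over every nonzero group.

Choose $r$ and a class $\alpha\in H^3_c(B(o,r);\Z)$ whose image in $H$ has infinite order. Any ball $B(o,r')$ lies in an open set $O$ that is a finite union of open cubes. The group $H^3_c(O;\Z)$ is finitely generated, and $\alpha$ has infinite order in it. Hence $\alpha\otimes p^{-j}$ is nonzero in $H^3_c(O;\Z)\otimes\Z_{p^\infty}=H^3_c(O;\Z_{p^\infty})$ for large $j$. This proves the last assertion.
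\end{proof}

\end{document}
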